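\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ram}{\operatorname{Ram}}
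\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Specialization of fundamental groups\\ for arithmetic schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a connected normal scheme, separated, flat and of finite type over $\bZ$. We prove that, for every modulus, the fundamental group of $X$ with that modulus is the image of the fundamental group of a single horizontal curve. If $X$ has no empty fiber over its ring of constants, the same holds for the whole \'etale fundamental group. This strengthens the higher dimensional Hermite--Minkowski theorem of Harada and Hiranouchi. As an application, the finiteness problem for representations of these groups is reduced to number fields.
\end{abstract}

\section{Introduction}

Let $G_{L,S}$ be the Galois group of the maximal extension of a number field $L$ unramified outside a finite set $S$ of primes. By the theorem of Hermite and Minkowski this group is {\it small}: it has finitely many open subgroups of each index. Harada and Hiranouchi (\cite{HH}, Th.~2.9) proved that $\pi_1(X)$ is small for every connected scheme $X$ of finite type and dominant over $\bZ$; they attribute the smooth affine case to Faltings. They also introduced the quotients $\pi_1(X,\m)$ of $\pi_1(X)$. Here the {\it modulus} $\m=(\m_C)$ prescribes, separately for each curve $C$ on $X$, a bound for the ramification at infinity of the normalization $\tC$. The bounds on different curves need not be related.

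Their theorem says that these groups share a property of $G_{L,S}$. We show that, for normal $X$, the groups $\pi_1(X,\m)$ are in fact quotients of groups $G_{L,S}$, by a map which comes from a point of $X$.

\begin{main}[Th.~\ref{thm:main}]
Let $X$ be a connected normal scheme, separated, flat and of finite type over $\bZ$. Let $F$ be the algebraic closure of $\bQ$ in its function field.

\smallskip\noindent
{\rm (i)} For every modulus $\m$ on $X$ there is a horizontal curve $C$ on $X$ such that $\pi_1(\tC,\m_C)\to\pi_1(X,\m)$ is surjective.

\smallskip\noindent
{\rm (ii)} If $X\to\Spec(\cO_F)$ is surjective, for instance if $X$ is proper over $\bZ$, there is a horizontal curve $C$ on $X$ such that $\pi_1(\tC)\to\pi_1(X)$ is surjective.

\smallskip\noindent
More precisely, there is a sequence $(C_t)_{t\ge2}$ of horizontal curves of bounded degree, depending only on $X$, such that in each case $C=C_t$ has the stated property for all but $O(x^{3/4})$ of the integers $t\le x$.
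\end{main}

Thus one curve serves for coverings of all degrees at once. If the degree is bounded instead of the ramification, the curve can be chosen of polynomial size.

\begin{main}[Th.~\ref{thm:degree}]
For $X$ as above there is a constant $c$ with the following property. For each $n\ge2$ there are a horizontal curve $C$ on $X$ and a positive integer $N\le n^c$ such that $\tC[1/N]$ is finite \'etale of degree at most $c$ over $\bZ[1/N]$, and restriction to $\tC$ is fully faithful on the coverings of $X$ of degree at most $n$.
\end{main}

The smallness theorem follows from this and the classical Hermite--Minkowski theorem (Remark~\ref{rem:small}). Neither normality nor flatness can be removed from the first theorem (Remark~\ref{rem:sharp}). We expect that (ii) holds without the surjectivity assumption, but we have not been able to prove this.

For a single covering, a curve over which it stays connected is provided by Hilbert's irreducibility theorem. Serre's argument (\cite{SeMW}, Sect.~10.6) extends this to quotients of $\pi_1(X)$ with open Frattini subgroup. Kerz and Schmidt found a curve with open image in the abelianization of $\pi_1(X)$ (\cite{KS}; see \cite{HH}, Prop.~4.3). The closest results on the whole group are the Lefschetz theorems for arithmetic surfaces of Bost \cite{Bo} and Bost--Charles \cite{BC}, which follow work of Harbater \cite{Ha} and Ihara \cite{Ih}. They start from a given divisor or section which satisfies a positivity condition, lies over all finite primes, and along which the coverings are \'etale. In our situation the curve has to be found, its closure meets the branch locus, and wild ramification is controlled only curve by curve. For infinite \'etale towers over arithmetic surfaces see \cite{KP}. For varieties over a field, see \cite{EK} for the tame Lefschetz theorem and \cite{Hi} for smallness over finite fields.

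In Section~\ref{sec:spec} we pass, by Belyi's theorem, to coverings of the line minus three points, and specialize at an integer $t$ with $t(t-1)$ nearly squarefree. As in \cite{Ha}, \cite{Ih} and \cite{Bo}, connectedness comes from the rationality of certain power series. The resulting criterion depends on the covering only through its bad primes and its $p$-adic {\it depths} at these primes. Irreducibility criteria in terms of the factorization of $t$, for one covering at a time, go back to Sprind\v{z}uk and Bombieri (see \cite{Bom}). In Section~\ref{sec:bounded} we prove that the depth is bounded by the ramification of six fibers, independently of the degree. This allows us to treat an arbitrary modulus. Section~\ref{sec:appl} contains the application to representations.

In what follows a {\it covering} is a finite \'etale morphism. Unless otherwise stated, $X$ and $F$ are as in the first theorem. A {\it horizontal curve} on $X$ is the closure $C$ of a closed point of $X_\bQ$, and its {\it degree} is $[k(C):\bQ]$. We write $G_K$ for the absolute Galois group of a field $K$ and, if $K$ is complete discretely valued with perfect residue field, $G_K^m$ for its ramification groups in the upper numbering.

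\section{Specialization of coverings}
\label{sec:spec}

In this section we prove a criterion for a fiber of a covering to be connected, and deduce Theorem~\ref{thm:degree}. Put
$$
 P=\Spec\bZ[z,1/z(z-1)],\qquad \partial=d/dz .
$$
For a prime $p$ we use the following notation. Let $W$ be the ring of Witt vectors of $\ol{\bF}_p$ and $K$ its fraction field. Let $E$ be the fraction field of the henselization $\cO_E$ of $W[z]_{(p)}$. The valuation $v$ on algebraic extensions of $K$ and of $E$ is normalized by $v(p)=1$. For a finite extension $M/E$, put $\Omega_M=\Omega_{\cO_M/W}$. This is a finitely generated $\cO_M$-module with $\Omega_M\otimes M=M\,dz$. Lengths of $\cO_M$-modules are normalized so that $\cO_M/a$ has length $v(a)$.

A finite extension $B\subset B'$ of discrete valuation rings of characteristic $0$ is a generically \'etale complete intersection. This has two standard consequences (cf.\ \cite{Ku}, Sect.~10):

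\smallskip\noindent
(D1) The length of $\Omega_{B'/B}$ is the valuation of the different.

\smallskip\noindent
(D2) If $B$ is a $W$-algebra, then $\Omega_{B/W}\otimes_BB'\to\Omega_{B'/W}$ is injective.

\begin{definition}
For a finite extension $M/E$, let $\delta(M)$ be the valuation of its different, that is, the length of $\Omega_M/\cO_M\,dz$. The {\it depth} $\dep(M)$ is the least integer $k\ge0$ with $p^k\partial(\cO_M)\subset\cO_M$. The depth $\dep(Y)$ of a covering $Y\to P_K$ is the largest depth of the fields which are factors of $\cO(Y)\otimes_{\cO(P_K)}E$. For a covering $Y\to P_\bQ$ we put $\dep_p(Y)=\dep(Y_K)$.
\end{definition}

The next two lemmas together give a form of an estimate of Dwork and Robba \cite{DR}.

\begin{lemma}
\label{lem:degree}
A covering $Y\to P_K$ of degree at most $n$ satisfies $p^{\dep(Y)}\le pn$.
\end{lemma}
\begin{proof}
Let $[M:E]=r\le n$. The trace of $1/(pr)$ is not integral, so $\delta(M)<v(pr)$. Hence $pr$ annihilates $\Omega_M/\cO_M\,dz$, which gives $\dep(M)\le v(pr)$.
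\end{proof}

Let $y$ be a geometric point above $z=t$ of a covering $Y$ of $P$ over a field of characteristic $0$. For $a\in\cO(Y)$ we write
$$
 a_y=\sum_{j\ge0}\frac{(\partial^ja)(y)}{j!}\,T^j
$$
for the expansion of $a$ at $y$ in the parameter $T=z-t$.

\begin{lemma}
\label{lem:taylor}
Let $Y\to P_K$ be a covering of depth $k$, let $a\in\cO(Y)$ be integral over $W[z]$, and let $y\in Y(\ol K)$ lie above $t\in W\smallsetminus\{0,1\}$. Then the coefficient of $T^j$ in $a_y$ has valuation at least $-j\bigl(k+1+v(t(t-1))\bigr)$.
\end{lemma}
\begin{proof}
Let $A$ be the integral closure of $W[z]$ in $\cO(Y)$. Since $K[z]\cap\cO_E=W[z]$, an element belongs to $A$ if it is integral over both $K[z]$ and $\cO_E$, as one sees from its characteristic polynomial. The vector field $z(z-1)\partial$ is regular on the normalization of $\bA^1_K$ in $Y$. Therefore $h\partial(A)\subset A$ for $h=p^kz(z-1)$. From
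$$
 h^{j+1}\partial^{j+1}=(h\partial-jh')\,h^j\partial^j
$$
we obtain $h^j\partial^ja\in A$ for all $j$. Now evaluate at $y$ and use $v(j!)\le j$.
\end{proof}

Let $S$ be a finite set of primes, and let $\bZ_S$ be the ring obtained from $\bZ$ by inverting them. For a positive integer $r$, let $b(r)$ be the product of the $p^{v_p(r)}$ over the primes $p$ such that $p\in S$ or $p^2\mid r$. Given $c\ge1$, we call an integer $t\ge2$ {\it $c$-good} if
$$
 t-1>c\cdot b(t(t-1)).
$$

\begin{proposition}
\label{prop:criterion}
Let $Y\to P_\bQ$ be a connected covering which extends to a covering of $P_{\bZ_S}$. If $t$ is $c$-good for some $c\ge\prod_{p\in S}p^{\dep_p(Y)+1}$, then the fiber $Y_t$ is connected.
\end{proposition}
\begin{proof}
Let $Z$ be an open and closed subscheme of $Y_t$. Its idempotent lifts to an idempotent $\varepsilon$ of $\cO(Y)\otimes_{\cO(P_\bQ)}\bQ[[T]]$. For $a\in\cO(Y)$ integral over $\bZ[z]$, consider
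$$
 \Tr(\varepsilon a)=\sum_{y\in Z(\ol\bQ)}a_y=\sum_{j\ge0}c_jT^j\in\bQ[[T]].
$$
Put $Q=b(t(t-1))\prod_{p\in S}p^{\dep_p(Y)+1}$. We claim that $Q^jc_j$ is integral at every prime $p$.

For $p\in S$ this is Lemma~\ref{lem:taylor}. If $p\notin S$ and $p\nmid t(t-1)$, the covering splits over $W[[T]]$, so each $a_y$ lies in $W[[T]]$.

Suppose that $p\notin S$ and $p\mid t$; the case $p\mid t-1$ is symmetric. By Abhyankar's lemma (\cite{SGA1}, Exp.~XIII, 5.2, 5.3), the pullback of the covering to $W[[z]][1/z]$ is a disjoint union of spectra of rings $W[[z^{1/e}]][1/z]$ with $p\nmid e$. On each of them $a$ lies in $W[[z^{1/e}]]$. The expansions of $z^{1/e}$ above $t$ have the form $t^{1/e}(1+T/t)^{1/e}$. Hence $a_y\in\cO_{\ol K}[[T/t]]$, which proves the claim if $p^2\mid t$.

If $v(t)=1$, the polynomial $w^e-t$ is irreducible over $K$, so each of these components has a connected fiber above $t$. Consequently $Z_K$ is the union of the fibers of some of the components. The series $\Tr(\varepsilon a)$ is then the sum of the traces of $a$ from these components, and lies in $W[[z]]=W[[T]]$. This proves the claim.

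Over the complex numbers, each $a_y$ is holomorphic and bounded on the disc $|T|<t-1$. Thus $c_j=O((t-1)^{-j})$. As $Q<t-1$, the integers $Q^jc_j$ tend to $0$, and $\Tr(\varepsilon a)$ is a polynomial. The elements $a$ span the function field of $Y$ over $\bQ(z)$. Since the trace form is non-degenerate, $\varepsilon$ belongs to this field. It is therefore $0$ or $1$.
\end{proof}

\begin{lemma}
\label{lem:count}
The number of integers $2\le t\le x$ which are not $c$-good is $O(c^{1/4}x^{3/4})$. In particular, there is a $c$-good integer $t=O(c)$. The implied constants depend only on $S$.
\end{lemma}
\begin{proof}
Every value of $b$ is the product of a powerful number and a divisor of $\prod_{p\in S}p$. So there are $O(y^{1/2})$ values up to $y$, and the reciprocals of the values $\ge y$ have sum $O(y^{-1/2})$. If $x/2<t\le x$ and $t$ is not $c$-good, then $b(t)b(t-1)\ge x/(4c)$. Hence $t$ or $t-1$ is divisible by a value of $b$ which is at least $(x/4c)^{1/2}$. There are $O(c^{1/4}x^{3/4})$ such $t$. It remains to sum over dyadic intervals.
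\end{proof}

\begin{lemma}
\label{lem:belyi}
Suppose that $\dim X_\bQ\ge1$. There are a finite set $S$ of primes, a covering $\cU\to P_{\bZ_S}$ and a morphism $\cU\to X$ such that $U=\cU_\bQ\to X_\bQ$ is an immersion, and $Y_U=Y\times_XU$ is connected for every connected covering $Y\to X$.
\end{lemma}
\begin{proof}
Choose a dense open subscheme $V\subset X_\bQ$ which is a covering of the complement $V_0$ of a hypersurface in an affine space over $\bQ$. By the Zariski--Lefschetz theorem (see e.g.\ \cite{EK}), for a general line $\Lambda$ defined over $\bQ$ the inclusion $\Lambda\cap V_0\to V_0$ is surjective on geometric fundamental groups. It is then surjective on fundamental groups.

By Belyi's theorem \cite{Be} there is a finite $\bQ$-morphism $\beta$ from the projective closure of $\Lambda$ to $\bP^1_\bQ$, \'etale over $P_\bQ$, with $\beta^{-1}(P_\bQ)\subset V_0$. Let $U$ be the inverse image of $\beta^{-1}(P_\bQ)$ in $V$. If $Y$ is connected, then $Y\times_XV$ is a connected covering of $V_0$, because $X$ is normal. Hence $Y_U$ is connected. Finally, $U\to P_\bQ$ and $U\to X$ spread out over $\bZ_S$ for some $S$.
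\end{proof}

We fix these data from now on. For each integer $t\ge2$ choose a point of the fiber $U_t$, and let $C_t$ be its closure in $X$. The degree of $C_t$ is at most that of $U\to P_\bQ$. When $\dim X_\bQ=0$ we put $C_t=X$; the theorems below are then trivial, and we leave this case aside in the proofs. Proposition~\ref{prop:criterion}, applied to $Y_U\to P_\bQ$, gives the following.

\medskip\noindent
$(*)$ {\it If $Y\to X$ is a connected covering and $t$ is $c$-good for some $c\ge\prod_{p\in S}p^{\dep_p(Y_U)+1}$, then $Y\times_X\tC_t$ is connected.}

\begin{theorem}
\label{thm:degree}
There is a constant $c$, depending only on $X$, such that for each $n\ge2$ there are a horizontal curve $C$ on $X$ and a positive integer $N\le n^c$ with the following properties. The scheme $\tC[1/N]$ is finite \'etale of degree at most $c$ over $\bZ[1/N]$, and the functor $Y\mapsto Y\times_X\tC$ is fully faithful on coverings of degree at most $n$.
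\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:degree} and \ref{lem:count} and by $(*)$, there is an integer $t=O(n^{2|S|})$ such that every connected covering of $X$ of degree at most $n^2$ stays connected over $\tC_t$. Morphisms $Y\to Y'$ correspond to the open and closed subschemes of $Y\times_XY'$ which map isomorphically to $Y$. This gives the full faithfulness. For $N=t(t-1)\prod_{p\in S}p$, the scheme $\tC_t[1/N]$ is the pullback of $\cU$ along $t\in P(\bZ[1/N])$.
\end{proof}

\begin{remark}
\label{rem:small}
By the Hermite--Minkowski theorem $\tC$ has finitely many coverings of degree $n$, and hence so does $X$. This recovers \cite{HH}, Th.~2.9 in full. Indeed, as in the proof given there, a general $X$ is reduced to the normal case by descent along the normalization of $X_{\rm red}$, and then to a dense affine open subscheme.
\end{remark}

\section{Coverings with bounded ramification}
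\label{sec:bounded}

We now remove the bound on the degree. Only the horizontal part of a modulus plays a role, so we use the following notion.

\begin{definition}
A family $\cF$ of coverings of $X$ is {\it bounded} if, for every closed point $\xi$ of $X_\bQ$ and every finite place $w$ of $k(\xi)$, there is an $m$ such that $G_{k(\xi)_w}^m$ acts trivially on the geometric fiber above $\xi$ of each member of $\cF$.
\end{definition}

The coverings with ramification bounded by a modulus $\m$ (\cite{HH}, Def.~3.2) form a bounded family by definition. The group $\pi_1(X,\m)$ is the fundamental group of their Galois category.

We recall two facts from \cite{SeCL}, Chap.~IV. First, if $K'/K$ is finite, then $G_K^m=G_{K'}^{\psi(m)}$ for large $m$, where the Herbrand function $\psi$ tends to infinity. So the existence of $m$ in the definition is unaffected by a fixed finite extension of the local field. It is also unaffected by passing to the completed maximal unramified extension. Secondly, the different of a finite Galois extension with group $G$ has valuation
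\begin{equation}
\label{eq:different}
 \int_{-1}^{\infty}\bigl(1-|G^u|^{-1}\bigr)\,du
\end{equation}
in the normalization of the base field. This is at most $m+1$ if $G^m=1$, and at least $(m+1)/2$ otherwise.

We return to the notation $W$, $K$, $E$ for a fixed prime $p$. The extension $E(z^{1/p^k})$ has depth $k$ and $\delta=k$. The next lemma shows that the different of a Galois extension is twice as large. Its proof is a finite-level form of the non-splitting of the Faltings extension (cf.\ \cite{Fo}, \cite{Hy}).

\begin{lemma}
\label{lem:double}
If $M/E$ is a finite Galois extension, then $\delta(M)\ge2\dep(M)-7$.
\end{lemma}
\begin{proof}
The image of $\Omega_M$ in $M\,dz$ is $\{f\,dz\mid v(f)\ge-\kappa\}$ for some $\kappa\ge0$. Let $\tau$ be the length of the torsion submodule of $\Omega_M$. Then
$$
 \dep(M)=\lceil\kappa\rceil,\qquad \delta(M)=\kappa+\tau .
$$
Put $j=\lfloor\kappa\rfloor-\lceil\tau\rceil$. It is enough to show that $j\le3$, since then $\tau>\kappa-5$. We may assume $j\ge1$.

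Choose $\omega_0\in\Omega_M$ with image $p^{-\lfloor\kappa\rfloor}dz/z$. Its conjugates over $E$ differ from it by torsion elements. Hence $\omega=p^{\lceil\tau\rceil}\omega_0$ is fixed by $\Gal(M/E)$, and its image is $p^{-j}dz/z$. Take $w$ with $w^{p^j}=z$. The element $\eta=dw/w-\omega$ of $\Omega_{M(w)}$ is torsion. Choose $J>j$ with $p^{J-1}\eta=0$, let $\zeta$ be a primitive $p^J$-th root of unity, and put $M'=M(w,\zeta)$. This field is Galois over $E$.

The residue field of $M'$ is a function field in one variable over $\ol\bF_p$, so its module of differentials has dimension one. Thus $\Omega_{M'}$ is generated by two elements. As it has rank one, its torsion submodule is cyclic. We have $\cO_{E(\zeta)}=\cO_E\otimes_WW[\zeta]$. By (D2), the annihilator of $d\zeta/\zeta$ in $\Omega_{M'}$ is therefore generated by the different of $K(\zeta)/K$, of valuation $J-1/(p-1)\ge J-1$. The submodules of a cyclic module are totally ordered, so
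$$
 \eta=a\,d\zeta/\zeta\qquad\text{for some }a\in\cO_{M'}.
$$
For $\sigma\in\Gal(M'/E(\zeta))$ write $\sigma w=\zeta^{p^{J-j}c(\sigma)}w$ with $c(\sigma)\in\bZ$. Computing $\sigma\eta-\eta$ in two ways, we find
\begin{equation}
\label{eq:cocycle}
 v\bigl(\sigma a-a-p^{J-j}c(\sigma)\bigr)\ge J-1 .
\end{equation}

Ax's lemma (\cite{Ax}, Prop.~1) states that if $a$ is algebraic over a henselian field of mixed characteristic $(0,p)$, and $v(a'-a)\ge\lambda$ for all its conjugates $a'$, then $v(a-a_0)\ge\lambda-p/(p-1)^2$ for some $a_0$ in that field. By \eqref{eq:cocycle} we obtain $a_0\in E(\zeta,w)$ with $v(a-a_0)\ge J-3$.

Since $z$ is not a $p$-th power in the residue field of $E(\zeta)$, the extension $E(\zeta,w)/E(\zeta)$ has degree $p^j$. Moreover, the valuation of any of its elements is the least valuation of the coefficients in the basis $1,w,\dots,w^{p^j-1}$. Take $\sigma$ with $c(\sigma)=1$. The element $\sigma a_0-a_0-p^{J-j}$ has valuation at least $J-3$, and its coefficient of $1$ is $-p^{J-j}$. Hence $j\le3$.
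\end{proof}

To bound the different from above we use intersection theory (\cite{Liu}, Chap.~9). By a {\it surface} we mean a connected regular scheme $\cV$ of dimension two, projective and flat over $W$. We write $\cV_s$ for its special fiber, which is connected, and $K_\cV$ for a relative canonical divisor. A divisor is {\it nef} if it has non-negative intersection number with every component of $\cV_s$.

A dominant $W$-morphism $f:\cY\to\cV$ of surfaces is a generically \'etale local complete intersection. Its Jacobian determinant defines an effective divisor $\Ram(f)$, linearly equivalent to $K_\cY-f^*K_\cV$, and we have $\Ram(f\circ\phi)=\Ram(\phi)+\phi^*\Ram(f)$. By (D1), $f_*\Ram(f)$ is the discriminant divisor of the normalization of $\cV$ in $\cY$, which is finite and flat over $\cV$.

\begin{lemma}
\label{lem:nef}
Let $\cV$ be a surface, and let $H$ be a divisor with $(H-K_\cV)\cdot\Gamma\ge2$ for all components $\Gamma$ of $\cV_s$. Let $f:\cY\to\cV$ be the minimal desingularization of the normalization of $\cV$ in a finite extension of its function field. Then $\Ram(f)+f^*H$ is nef.
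\end{lemma}
\begin{proof}
This divisor is equivalent to $K_\cY+f^*(H-K_\cV)$. Let $\Gamma'$ be a component of $\cY_s$. If $f$ contracts $\Gamma'$, then $K_\cY\cdot\Gamma'\ge0$ by minimality. Otherwise $f^*(H-K_\cV)\cdot\Gamma'\ge2$, while $K_\cY\cdot\Gamma'=2p_a(\Gamma')-2-\Gamma'^2\ge-2$.
\end{proof}

The next proof compares the different on a disc with the different on smaller discs, in the spirit of the Riemann--Hurwitz formula for the different function (cf.\ \cite{CTT}).

\begin{proposition}
\label{prop:six}
Let $t_1,\dots,t_6\in W$ have distinct residues, all different from $0$ and $1$. Let $Y\to P_K$ be a covering, and let $m\ge0$ be such that $G_K^m$ acts trivially on the geometric fibers of $Y$ above the $t_i$. Then $\dep(Y)\le2m+22$.
\end{proposition}
\begin{proof}
Replacing $Y$ by the smallest connected Galois covering which splits it preserves the hypothesis and does not decrease the depth. So let $Y$ be Galois, of degree $n$ and depth $k$. The factors $M$ of $\cO(Y)\otimes E$ are Galois over $E$ and isomorphic to each other. Put $\delta=\delta(M)$ and $\ell=k+2$.

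For each $i$, blow up $\bP^1_W$ successively $\ell$ times, each time at the point where the section $z=t_i$ meets the special fiber. Let $\psi:\cX\to\bP^1_W$ be the result. The fiber $\cX_s$ is reduced. It consists of the original component $\Gamma_0$ and six chains $\Gamma_{i,1},\dots,\Gamma_{i,\ell}$, where $(z-t_i)/p^j$ is a coordinate on $\Gamma_{i,j}$. The divisor $Z=\Ram(\psi)=\sum_{i,j}j\,\Gamma_{i,j}$ satisfies
\begin{equation}
\label{eq:chain}
 Z\cdot\Gamma_0=6,\qquad Z\cdot\Gamma_{i,j}=0\quad(j<\ell),\qquad Z\cdot\Gamma_{i,\ell}=-1 .
\end{equation}

We first bound the discriminant of $Y$ along $\Gamma_{i,\ell}$. Put $u=(z-t_i)/p^\ell$, and let $K\langle u\rangle$ be the Tate algebra. By Lemma~\ref{lem:taylor}, expansion above $t_i$ defines a homomorphism
$$
 \cO(Y)\otimes_{\cO(P_K)}K\langle u\rangle\longrightarrow\cO(Y_{t_i})\otimes_KK\langle u\rangle
$$
of finite \'etale algebras over the domain $K\langle u\rangle$. It is an isomorphism, because it is one at $u=0$. The completion of $K(z)$ along $\Gamma_{i,\ell}$ contains $K\langle u\rangle$, so over this completion $Y$ is the base change of $Y_{t_i}$. By \eqref{eq:different}, the discriminant has order at most $n(m+1)$ along $\Gamma_{i,\ell}$.

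Let $f:\cY\to\bP^1_W$ be the minimal desingularization of the normalization of $\bP^1_W$ in $Y$. By Lemma~\ref{lem:nef} with $H=0$, the divisor $\Ram(f)$ is nef. Choose a surface $\cY'$ with a birational morphism $\phi:\cY'\to\cY$ and a morphism $g:\cY'\to\cX$ such that $\psi\circ g=f\circ\phi$. Consider the effective $\bQ$-divisor
$$
 B=\frac1n\,g_*\phi^*\Ram(f)
$$
on $\cX$. It is nef by the projection formula. Its degree on the generic fiber is at most $3$, since there are only three branch points. The coefficient of $\Gamma_0$ in $B$ is $\delta$. Since
$$
 \phi^*\Ram(f)\le\Ram(f\circ\phi)=\Ram(g)+g^*Z,
$$
the coefficient of $\Gamma_{i,\ell}$ in $B$ is at most $m+1+\ell$.

The divisor $\ell\cX_s-Z$ is effective and vertical, and the horizontal part of $B$ meets $Z$ non-negatively. Using \eqref{eq:chain} we get
$$
 6\delta-6(m+1+\ell)\le B\cdot Z\le\ell\,B\cdot\cX_s\le3\ell .
$$
Together with Lemma~\ref{lem:double} this gives $2k-7\le\delta\le m+4+\frac32k$, as required.
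\end{proof}

\begin{proposition}
\label{prop:surj}
If $X\to\Spec(\cO_F)$ is surjective, then the family of all coverings of $X$ is bounded.
\end{proposition}
\begin{proof}
We may assume $\dim X_\bQ\ge1$. Let $\xi$ be a closed point of $X_\bQ$ and $w$ a place of $k(\xi)$ above $p$. Embed $k(\xi)$, by means of $w$, in a finite extension of $K$ with ring of integers $W'$. The scheme $X'=X\otimes_{\cO_F}W'$ is flat over $W'$. Its generic fiber is geometrically irreducible and its special fiber is non-empty. So there is a closed point of the generic fiber whose closure meets the special fiber. Join it to the point defined by $\xi$ by an integral curve in the generic fiber. Let $V$ be the normalization of this curve, and let $\xi'\in V$ lie above $\xi$.

The normalization of the closure of the curve in $X'$ has a non-empty special fiber. We can therefore choose a surface $\cV$ whose generic fiber is the smooth compactification of $V$, and a component $\Gamma_1$ of $\cV_s$, such that $V\to X$ extends to the generic point of $\Gamma_1$. Let $D$ be the reduced closure of $\cV_K\smallsetminus V$, and fix $H$ as in Lemma~\ref{lem:nef}.

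Given a covering of $X$, let $Y\to V$ be the smallest connected Galois covering which splits its pullback. Let $\Delta$ be the discriminant divisor of $Y$ on $\cV$, divided by the degree of $Y$. Write $\Delta=\Delta_h+\Delta_v$ for its horizontal and vertical parts. Then $0\le\Delta_h\le D$, and $\Gamma_1$ does not occur in $\Delta_v$. By Lemma~\ref{lem:nef} and the projection formula, $\Delta+H$ is nef. Hence
$$
 \Delta_v\cdot\Gamma\ge-(H+D)\cdot\Gamma
$$
for each component $\Gamma$ of $\cV_s$. Since $\Delta_v\cdot\cV_s=0$, all the numbers $\Delta_v\cdot\Gamma$ are bounded independently of $Y$. The kernel of the intersection form on vertical $\bQ$-divisors is spanned by $\cV_s$ (\cite{Liu}, Chap.~9, Th.~1.23). As the coefficient of $\Gamma_1$ is zero, $\Delta_v$ itself is bounded.

Pull back the normalization of $\cV$ in $Y$ to the ring of integers of $K(\xi')$. We obtain an order in the fiber above $\xi'$ whose discriminant has valuation $O(\deg Y)$. So the Galois extensions of $K(\xi')$ occurring in these fibers have bounded different. By \eqref{eq:different}, one ramification group acts trivially on all of them.
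\end{proof}

\begin{theorem}
\label{thm:main}
Let $\cF$ be a bounded family of connected coverings of $X$. For all but $O(x^{3/4})$ of the integers $2\le t\le x$, every member of $\cF$ stays connected over $\tC_t$. The implied constant depends on $X$ and $\cF$. In particular, each of the following holds for all but $O(x^{3/4})$ of these integers.

\smallskip\noindent
{\rm (i)} For a given modulus $\m$ on $X$, the map $\pi_1(\tC_t,\m_{C_t})\to\pi_1(X,\m)$ is surjective.

\smallskip\noindent
{\rm (ii)} If $X\to\Spec(\cO_F)$ is surjective, the map $\pi_1(\tC_t)\to\pi_1(X)$ is surjective.
\end{theorem}
\begin{proof}
Let $p\in S$. Choose six distinct roots of unity $t_1,\dots,t_6\in W$, different from $1$ and of order prime to $p$. The finitely many points of $U_K$ above the $t_i$ map to closed points of $X_\bQ$, since the $t_i$ are algebraic over $\bQ$. As $\cF$ is bounded, there is an integer $m_p\ge0$ such that $G_K^{m_p}$ acts trivially on the geometric fibers of $(Y_U)_K\to P_K$ above the $t_i$, for all $Y\in\cF$. Proposition~\ref{prop:six} gives $\dep_p(Y_U)\le2m_p+22$.

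By $(*)$, every $c$-good integer $t$ has the required property, where $c=\prod_{p\in S}p^{2m_p+23}$. Lemma~\ref{lem:count} bounds the number of the other integers. A homomorphism of fundamental groups of Galois categories is surjective when connected objects pull back to connected objects. This gives (i) and, by Proposition~\ref{prop:surj}, also (ii).
\end{proof}

\begin{remark}
\label{rem:sharp}
Normality is needed. The scheme $\Spec\bZ[5\sqrt{-1}]$ has fundamental group $\widehat\bZ$ and no points at infinity, while its normalization is simply connected.

Flatness is also needed, even for the existence of a curve of any kind. Enumerate the curves on $\bA^2_{\bF_p}$ by their equations $f_1,f_2,\dots$. Let $g_n$ be a non-zero multiple of $f_1\cdots f_n$ of degree prime to $p$. The covering $y^p-y=g_n$ is connected and splits over the first $n$ curves. Only finitely many of these coverings are non-trivial over a given curve, so one modulus $\m$ bounds them all. No curve gives a surjection onto $\pi_1(\bA^2_{\bF_p},\m)$.
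\end{remark}

\begin{remark}
If $X$ has an empty fiber over $\cO_F$, the depths of its coverings can be unbounded. An example is given by the coverings $w^{p^k}=z$ of $P_{\bZ[1/p]}$. In that case Theorems~\ref{thm:degree} and \ref{thm:main}~(i) still apply, but our method does not decide whether one curve serves for all of $\pi_1(X)$.
\end{remark}

\section{Application to Galois representations}
\label{sec:appl}

Let $\bk$ be an algebraically closed field with the discrete topology. For a number field $L$, the semisimple continuous representations $G_L\to\GL_d(\bk)$ of bounded Artin conductor are expected to fall into finitely many isomorphism classes (cf.\ \cite{Kh}, \cite{MT}). This is known if $\bk$ has characteristic $0$, and for representations with solvable image (see \cite{MT}). Harada and Hiranouchi extended these two cases to $\pi_1(X,\m)$ by separate arguments (\cite{HH}, Th.~4.5~(i), Th.~4.6~(i)). Theorem~\ref{thm:main} shows that no new case arises in higher dimension.

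\begin{theorem}
Let $\m$ be a modulus on $X$. There are a number field $L$, of degree bounded in terms of $X$ alone, and a non-zero ideal $\mathfrak a\subset\cO_L$ with the following properties.

\smallskip\noindent
{\rm (i)} The group $\pi_1(X,\m)$ is the Galois group of an extension of $L$ which is unramified at the finite primes not dividing $\mathfrak a$, and whose finite subextensions have bounded root discriminant. If $X$ is proper over $\bZ$, then $\pi_1(X,\m)=\pi_1(X)$ and we may take $\mathfrak a=\cO_L$.

\smallskip\noindent
{\rm (ii)} For all $d$ and $\bk$, the isomorphism classes of semisimple continuous representations $\pi_1(X,\m)\to\GL_d(\bk)$ inject into those of semisimple continuous representations $G_L\to\GL_d(\bk)$ with Artin conductor dividing $\mathfrak a^d$. The injection preserves images.

\smallskip\noindent
In particular, the finiteness statement above for number fields implies that $\pi_1(X,\m)$ has only finitely many semisimple continuous representations in $\GL_d(\bk)$ up to isomorphism, with no condition on their images.
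\end{theorem}
\begin{proof}
Take $C=C_t$ as in Theorem~\ref{thm:main}~(i). Put $L=k(C)$ and $\mathfrak a=\prod\mathfrak p^{m_{C,\mathfrak p}+1}$, where $\mathfrak p$ runs over the primes of $L$ outside $\tC$. The surjection $G_L\to\pi_1(X,\m)$ kills the inertia groups at the primes of $\tC$, and the groups $G_{L_\mathfrak p}^{m_{C,\mathfrak p}}$ at the remaining primes. By \eqref{eq:different}, the different over $L$ of each finite Galois subextension divides $\mathfrak a$. If $X$ is proper, no curve on $X$ has points at infinity. This proves (i).

Composition with a surjection preserves images and semisimplicity, and does not identify non-isomorphic representations. The exponent at $\mathfrak p$ of the Artin conductor of a representation $V$ so obtained is
$$
 \int_{-1}^\infty\operatorname{codim}V^{G_{L_\mathfrak p}^u}\,du\le d\,(m_{C,\mathfrak p}+1).
$$
This proves (ii).
\end{proof}

\end{document}
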